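\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Equal-Time Multiscaling Forces a Continuum of Dynamical Exponents\\
for Particle Pairs in Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L'vov, Podivilov and Procaccia argued that the integral times of $n$-th order
multi-time correlation functions scale with exponents
$z_{n,k}=1+(\zeta_{n-k}-\zeta_n)/k$. We prove this relation from the
Navier-Stokes equations for pairs of fluid particles that are counted while
their separation is of order $R$. The statistical input is stationarity and
bounds on equal-time moments. The time integrals are not truncated, no decay
of correlations is assumed, and the upper and lower bounds are uniform in the
Reynolds number. The order $k$ may be real, so that one correlation function
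carries a continuum of exponents. For ergodic pair motion we find the exact
amplitudes at integer order. For Belinicher-L'vov velocity differences we
prove an inequality, and show that the same input cannot give equality.
\end{abstract}
\maketitle

Among the best measured properties of developed turbulence are the structure
functions, the equal-time moments of the velocity difference across a distance
$R$. In the inertial range they scale like $R^{\zeta_n}$, with exponents that
are nonlinear in the order $n$ \cite{Frisch}. The lifetime of a velocity
difference is much harder to measure, since the observer has to move with the
fluid. L'vov, Podivilov and Procaccia (LPP) proposed that the static exponents
determine these lifetimes \cite{LPP}. They integrated an $n$-th order
correlation function over $m\le n-2$ time lags, and concluded that the
resulting time scales like $R^{z_{n,m}}$, where
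\begin{equation}
z_{n,k}=1+(\zeta_{n-k}-\zeta_n)/k .
\label{bridge}
\end{equation}
They worked with the Belinicher-L'vov (BL) velocity \cite{BL}, and stated that
Lagrangian velocities give the same exponents. Their argument assumes that the
time integrals converge, and it estimates the nonlinear term by a correlation
function of the next order. Neither step is controlled.

Later derivations of (\ref{bridge}), including its extension to real $k$, rest
on a multifractal form of the time dependence \cite{BBCT,MP} or, in a shell
model, on a postulated hidden scale invariance \cite{Mai}. These are
hypotheses about multi-time statistics. The relations have been examined
numerically in shell models \cite{BBCT,MP} and in Navier-Stokes flows
\cite{BCT}. The closest work on particle pairs is Ref.~\cite{BCCV}, which
samples pairs at a fixed separation and relates their doubling times to
$\zeta_n$ by a dimensional argument. Rigorous results on Lagrangian time
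scales \cite{Isett,Chang,Drivas} bound the regularity of trajectories in terms
of a single H\"older exponent. They are one-sided and do not see multiscaling.
We know of no proof of (\ref{bridge}) for the incompressible Navier-Stokes
equations.

In this Letter we give a proof for Lagrangian velocity differences, with the
condition that the separation be of order $R$ imposed at every time in the
correlation function. There are four results. The first is an exact sum rule
for the $m$-fold time integral. The second and main one gives matching upper
and lower bounds, at real $k$, from equal-time hypotheses. It involves sign
factors when $m$ is odd. The third removes these factors at $k=m$, for all
integers $1\le m\le n-2$. The fourth shows what survives for the BL velocity.
The equal-time scaling is an input throughout; we do not derive it.

We work in a periodic box of side $2\pi$, in units of the outer length and
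velocity. Consider a statistically stationary ensemble of smooth solutions of
\begin{equation}
\partial_t\bm u+\bm u\cdot\nabla\bm u=-\nabla P+\nu\nabla^2\bm u+\bm f,
\qquad \nabla\cdot\bm u=\nabla\cdot\bm f=0,\qquad \nu\ge0 ,
\label{NS}
\end{equation}
for which the velocity moments used below are finite. The symbol $\E$ denotes
the average over the ensemble and over the position $\bm x$. Homogeneity and
isotropy are not needed. Write
$\Delta_{\bm y}\bm u=\bm u(\bm x+\bm y)-\bm u(\bm x)$.

Two fluid particles $\bm X(t)$, $\bm X'(t)$ have separation
$\bm r=\bm X'-\bm X$, distance $r=|\bm r|$ and velocity difference
$\bm W=\dot{\bm r}$. Fix $R\le1$, and let $\one_R$ be the indicator of the
shell $R<r<2R$, whose volume is $V=28\pi R^3/3$. Our basic signal and our pair
average are
\begin{equation}
G=\one_R\,\bm W\cdot\hat{\bm r},\qquad
\av{\,\cdot\,}=\frac1V\int_{\rm box}d\bm r\;\E[\,\cdot\,],
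\label{defG}
\end{equation}
where the particles are at $\bm x$ and $\bm x+\bm r$ at $t=0$. The flow
preserves volume and the ensemble is stationary, so $\av{\cdot}$ is invariant
under time shifts. It gives the shell unit weight. Hence $\av{G^n}$ is the
usual longitudinal structure function averaged over the shell. The norm
$\|\cdot\|_p$ refers to $\E$ for fields and to $\av{\cdot}$ for pair
quantities. Quantities without a time argument are taken at $t=0$.

As in \cite{LPP} the lags extend into the past. For an integer $1\le m<n$ put
\begin{equation}
F_{n,m}(\tau_1,\dots,\tau_m)=\av{G(0)^{n-m}\,G(-\tau_1)\cdots G(-\tau_m)} .
\label{defF}
\end{equation}
With $T=\tau_1+\dots+\tau_m$ and real $0<k\le m$, define the temporal moments
and the associated times by
\begin{equation}
M_{n,m,k}=\lim_{s\to0^+}\int_{[0,\infty)^m}e^{-sT}\,T^{k-m}F_{n,m}\,d^m\tau
\equiv[\tau_{n,m,k}]^k\,F_{n,m}(0,\dots,0).
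\label{defM}
\end{equation}
For $k=m$ this is the decorrelation time of \cite{LPP}. For $m=1$ it is their
$k$-th temporal moment, continued to $k\le1$. The limit is the ordinary
integral whenever that converges absolutely. Its existence will be proved.

Start with a single lag and $k=1$. Let $\phi=\min\{\max\{r,R\},2R\}$. Since
$\dot r=\bm W\cdot\hat{\bm r}$, we have $\dot\phi=G$ at almost all times. This
is a localized form of the familiar fact that a Lagrangian velocity integrates
to a displacement \cite{FGV}. For $s>0$, integration by parts gives
\begin{equation}
Y_s(t)\equiv\int_0^\infty e^{-s\tau}G(t-\tau)\,d\tau
=\phi(t)-s\int_0^\infty e^{-s\tau}\phi(t-\tau)\,d\tau .
\label{defY}
\end{equation}
Thus $Y_s$ is a stationary process with
\begin{equation}
\dot Y_s=G-sY_s,\qquad |Y_s|\le R .
\label{Yprop}
\end{equation}
Apply Birkhoff's theorem \cite{Krengel} to a countable dense set of continuous
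functions of $r$. It shows that for almost every pair the past values of $r$
have a limiting distribution $\Pi$. This distribution may depend on the pair,
but is unchanged by a time shift. Convergence of time averages implies
convergence of exponentially weighted averages. Hence
$Y_s\to\phi-\bar\phi$ as $s\to0$, with $\bar\phi=\int\phi\,d\Pi$, and dominated
convergence gives $M_{n,1,1}=\av{G^{n-1}(\phi-\bar\phi)}$.

With $m$ lags the integrals factorize under the average:
\begin{equation}
I(s)\equiv\int e^{-sT}F_{n,m}\,d^m\tau=\av{G^{n-m}Y_s^m}.
\label{defI}
\end{equation}
The interchange is allowed because $|F_{n,m}|\le\av{|G|^n}$ by H\"older's
inequality, and the same bound holds with absolute values inside the average.
Letting $s\to0$ we obtain the first result.

\medskip\noindent
(I) \emph{In every stationary incompressible flow, for all integers
$1\le m<n$, the limit $M_{n,m,m}$ exists and}
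\begin{equation}
M_{n,m,m}=\av{G^{n-m}(\phi-\bar\phi)^m}.
\label{sum}
\end{equation}

If the pair motion is ergodic, $\bar\phi$ is the volume average of $\phi$,
namely $\bar\phi=2R-5R^4/(8\pi^2)$. Then
\begin{equation}
M_{n,m,m}=\frac{3}{7R^3}\int_R^{2R}(r-\bar\phi)^m\,
S^{\parallel}_{n-m}(r)\,r^2\,dr ,
\label{erg}
\end{equation}
where $S^\parallel_j(r)$ is the signed longitudinal structure function averaged
over directions. If $S_j^\parallel$ is a nonzero multiple of $r^{\zeta_j}$ for
$j=n-m$ and $j=n$, this is (\ref{bridge}) with its amplitude. Pair ergodicity
is a theorem for the hyperviscous equations with nondegenerate random forcing
\cite{BBPS}, though not for (\ref{NS}). The restriction $m\le n-2$ has a simple
origin here: $S_1^\parallel=0$. In a range where the four-fifths law
$S_3^\parallel=-\frac45\varepsilon r$ holds, (\ref{erg}) gives its temporal
counterpart,
\begin{equation}
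\int_0^\infty\av{G(0)^3G(-\tau)}d\tau
=\frac{78}{175}\,\varepsilon R^2\,[1+O(R^3)] .
\end{equation}

LPP use cumulants rather than moments, but in (\ref{sum}) this makes no
difference at leading order. To see it, pass to the probability average
$\av{\cdot}_1=(V/8\pi^3)\av{\cdot}$ and put $q=n-m$. For $1\le i\le q$ we have
$|\av{G^iY_s^j}_1|\le CR^{3+j}\|G\|_q^i$. For $i=0$ and $j\ge1$ the same bound
follows from $|Y_s|\le R$ and
$\av{|Y_s|}_1\le2\av{2R-\phi}_1=O(R^4)$. Every disconnected term contains at
least two such factors. In the normalization of (\ref{sum}) it is therefore
$O(R^3)\times R^m\av{|G|^q}$.

So far we have used only kinematics. Without ergodicity, (\ref{sum}) gives just
an upper bound, because a pair might have a large relative velocity and yet
oscillate in place. To exclude this, and to treat $k<m$, we need the equations
of motion. We say that the hypothesis (H$_p$) holds at an order $p\ge2$ if, with
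$\alpha=\zeta_p/p\in(0,\frac12)$ and constants $A,a>0$,
\begin{equation}
\|\Delta_{\bm y}\bm u\|_p\le A|\bm y|^{\alpha}\ \ \text{for all }\bm y,
\qquad \|\bm f\|_{p/2}\le A,\qquad \|G\|_p\ge aR^{\alpha}.
\label{hyp}
\end{equation}
These are statements about a single time. The last is required only at the
scale $R$ under study. The condition $\alpha<\frac12$ is amply satisfied by the
measured exponents, since $\zeta_2\approx0.7$ and $\zeta_p/p$ is nonincreasing.
Put $U=R^\alpha$, so that $aU\le\|G\|_p\le2AU$.

Introduce a small number $0<\kappa<\frac12$, to be fixed later independently of
$R$ and $\nu$. We set
\begin{equation}
\ell=\kappa R,\qquad b=\kappa^2R,\qquad \delta=\kappa^{1/p}+\kappa^\alpha,
\qquad\text{and assume}\quad \nu\le\kappa^2RU .
\label{par}
\end{equation}
The last condition says that the Reynolds number at scale $R$ exceeds a
constant. Below, $C$ denotes constants that depend only on $\alpha$, $A$ and
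the orders involved, and not on $\kappa$, $R$ or $\nu$.

The Navier-Stokes equations enter through one estimate: up to a small
remainder, $G$ varies on the turnover time. The method is the coarse-graining
of Constantin, E and Titi \cite{CET}, applied to the material derivative and
the pressure as in \cite{Isett,CDF}. Let $\psi\ge0$ be smooth, of unit integral
and supported in the unit ball. Put
$\psi_\ell(\bm y)=\ell^{-3}\psi(\bm y/\ell)$ and
$\bm u_\ell=\psi_\ell*\bm u$. From (\ref{hyp}),
\begin{equation}
\|\bm u-\bm u_\ell\|_p\le A\ell^\alpha,\qquad
\|\nabla\bm u_\ell\|_p\le C\ell^{\alpha-1},\qquad
\|\nabla^2\bm u_\ell\|_p\le C\ell^{\alpha-2}.
\label{moll}
\end{equation}
The derivative of $\bm u_\ell$ along the true trajectories is
\begin{equation}
\bm D_\ell\equiv(\partial_t+\bm u\cdot\nabla)\bm u_\ell
=-\int_{\mathbb R^3}\Big[\partial_j\psi_\ell(\bm y)\,\Delta_{-\bm y}u_j\,
\Delta_{-\bm y}\bm u
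+\bm\Lambda_\ell^{ij}(\bm y)\,\Delta_{-\bm y}u_i\,\Delta_{-\bm y}u_j\Big]d\bm y
+\nu\nabla^2\bm u_\ell+\psi_\ell*\bm f .
\label{D}
\end{equation}
The first term is
$\bm u\cdot\nabla\bm u_\ell-\psi_\ell*(\bm u\cdot\nabla\bm u)$, rewritten with
the help of
$\int\partial_j\psi_\ell\,\Delta_{-\bm y}u_j\,d\bm y=\nabla\cdot\bm u_\ell=0$.
The second is the pressure term, with the kernel
$\bm\Lambda_\ell^{ij}=\nabla\partial_i\partial_j(-\nabla^2)^{-1}\psi_\ell$ on
$\mathbb R^3$. This kernel obeys
$|\bm\Lambda_\ell^{ij}(\bm y)|\le C(\ell+|\bm y|)^{-4}$, and its Fourier
transform is proportional to $\bm\xi\,\xi_i\xi_j/|\bm\xi|^2$. It therefore
annihilates constants, and also divergence-free fields contracted with $i$ or
$j$. This is what allows $u_iu_j$ to be replaced by a product of differences.

By H\"older's inequality, each product of differences in (\ref{D}) has
$L^{p/2}$ norm at most $A^2|\bm y|^{2\alpha}$. The integral of the norms
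converges at infinity because $2\alpha<1$, and is at most $C\ell^{2\alpha-1}$.
The viscous term obeys the same bound since $\nu\le\ell^{1+\alpha}$, and the
force does since $\ell\le1$. Thus
\begin{equation}
\|\bm D_\ell\|_{p/2}\le C\ell^{2\alpha-1}\le C\kappa^{-1}U^2/R .
\label{Dbound}
\end{equation}

Next choose a smooth function $0\le g(r)\le1$ that vanishes outside the shell,
equals $1$ for $R+\ell\le r\le2R-\ell$, and has $|g'|\le2/\ell$. With
$\bm W_\ell=\bm u_\ell(\bm X')-\bm u_\ell(\bm X)$, split
\begin{equation}
G=H+Q,\qquad H=g\,\bm W_\ell\cdot\hat{\bm r} .
\end{equation}
The remainder is
$Q=(\one_R-g)\bm W\cdot\hat{\bm r}+g(\bm W-\bm W_\ell)\cdot\hat{\bm r}$. Its
first part lives on a fraction $C\kappa$ of the shell, and its second part is
bounded by (\ref{moll}). The derivative of $H$ is
\[
\dot H=g\,\hat{\bm r}\cdot[\bm D_\ell(\bm X')-\bm D_\ell(\bm X)]
+\bm W_\ell\cdot(\bm W\cdot\nabla_{\bm r})(g\hat{\bm r}),
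\]
where $|\nabla_{\bm r}(g\hat{\bm r})|\le C/\ell$. Consequently
\begin{equation}
\|H\|_p\le CU,\qquad \|Q\|_p\le C\delta U,\qquad
\|\dot H\|_{p/2}\le C\kappa^{-1}U^2/R .
\label{HQ}
\end{equation}
Since $b/(\kappa R)=\kappa\le\delta$, H\"older's inequality now gives
\begin{equation}
\av{|Q||H|^{p-1}}+b\av{|H|^{p-2}|\dot H|}\le C\delta\,U^p .
\label{small}
\end{equation}

We use (\ref{small}) to show that the time integral of $G$ is rarely small when
$G$ is large. The device is an integration by parts, of the kind used to prove
that a random variable has a density \cite{BH}. Let $Y$ be a stationary process
with $\dot Y=G-sY$, and let $N$ be a set of real numbers of total length at
most $2b$. We need two cases:
\begin{enumerate}
\item[(a)] $s>0$, $Y=Y_s$ and $N=(-b,b)$;
\item[(b)] $s=0$, $Y=\phi$, and $N$ depends on the pair but not on time.
\end{enumerate}
Put $B(y)=\int_0^y\one_N(y')\,dy'$, so that $|B|\le2b$. Let $\Theta$ be an odd
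$C^1$ function with $|\Theta'(h)|$ bounded by a multiple of $|h|^{p-2}$. The
process $B(Y)\Theta(H)$ is stationary and absolutely continuous in time. Both
it and its derivative are integrable by (\ref{HQ}). The mean of the derivative
therefore vanishes:
\begin{equation}
\av{\one_N(Y)\,(G-sY)\,\Theta(H)}=-\av{B(Y)\,\Theta'(H)\,\dot H}.
\label{ibp}
\end{equation}
Take first $\Theta(h)=|h|^{p-2}h$, for which
$G\Theta(H)\ge|H|^p-|Q||H|^{p-1}$. Equations (\ref{small}) and (\ref{ibp})
bound $\av{\one_N(Y)|H|^p}$ by $C\delta U^p+sb\av{|H|^{p-1}}$. With
$|G|^p\le2^{p-1}(|H|^p+|Q|^p)$ we find
\begin{equation}
\av{\one_N(Y)\,|G|^p}\le C\delta\,U^p+Csb\,U^{p-1}.
\label{anti}
\end{equation}
In case (a), for every $m\ge1$ and for $\kappa$ so small that
$C\delta\le a^p/2$, it follows that
\begin{equation}
\liminf_{s\to0}\av{|G|^p|Y_s|^m}
\ge b^m\liminf_{s\to0}\av{|G|^p\,\one_{|Y_s|\ge b}}
\ge\tfrac12a^p\,b^m\,U^p .
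\label{low0}
\end{equation}
For even $n$ and $m$, with $p=n-m$, this is the lower bound that (\ref{sum})
was missing.

We turn to the moments of real order $k<m$. Now $n>m$ may be real as well. Put
$q=n-m>0$, $\mu=m-k\in(0,m)$ and $p=q+\mu=n-k$, and assume (H$_p$). We shall
prove
\begin{equation}
\int_0^\infty s^{\mu-1}\av{|G|^q|Y_s|^m}ds\ \ge\ c\,b^k\,U^p ,
\label{low1}
\end{equation}
with $c>0$ independent of $R$ and $\nu$. The idea is to apply (\ref{ibp}) to
each amplitude separately, at the frequency $s$ that belongs to it. Let
$\theta$ be a smooth odd function, positive on $(2,4)$ and zero on the rest of
the positive axis, with $\int_0^\infty x^{-p}\theta(x)\,dx=1$. Set $\lambda=sb$
and $\Theta_s(h)=\lambda^{p-1}\theta(h/\lambda)$. The substitution
$x=|h|/\lambda$ shows that
\begin{equation}
\int_0^\infty|\Theta_s(h)|\frac{ds}s=|h|^{p-1},\qquad
\int_0^\infty|\Theta_s'(h)|\frac{ds}s\le C|h|^{p-2}.
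\label{part}
\end{equation}
Give the combinations of a frequency $s$ and a particle pair the nonnegative
weight $|H\Theta_s(H)|\,ds/s$. By (\ref{part}) their total weight is
$\av{|H|^p}$, and $\|H\|_p\ge(a-C\delta)U$. We discard two subsets.

The first is $|Y_s|<b$. Where $\Theta_s(H)\ne0$ we then have
$|sY_s|<\lambda<|H|/2$, so that
$(G-sY_s)\Theta_s(H)\ge(\frac12|H|-|Q|)\,|\Theta_s(H)|$. Equation (\ref{ibp})
gives
\[
\tfrac12\av{\one_{|Y_s|<b}\,|H\Theta_s(H)|}
\le\av{|Q||\Theta_s(H)|}+2b\av{|\Theta_s'(H)||\dot H|}.
\]
Integrating against $ds/s$ and using (\ref{part}) and (\ref{small}), we see
that this subset has weight at most $C\delta U^p$. The second subset is
$|Q|>|H|/2$. Its weight is at most $2\av{|Q||H|^{p-1}}\le C\delta U^p$.

For small $\kappa$ the remaining set thus has weight at least $a^pU^p/2$. On
it, wherever $\Theta_s(H)\ne0$, we have $|Y_s|\ge b$ and
$|G|\ge|H|/2>\lambda$. Hence
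\[
|H\Theta_s(H)|\le C\lambda^p\le C\,(sb)^\mu\,|G|^q\,|Y_s|^m/b^m .
\]
Averaging this and integrating against $ds/s$ proves (\ref{low1}).

The matching upper bound comes from the maximal function
$G^*=\sup_{t>0}t^{-1}\int_0^t|G(-\tau)|\,d\tau$. Wiener's dominated ergodic
theorem \cite{Krengel} states that $\|G^*\|_p\le\frac p{p-1}\|G\|_p$ for a
stationary process. Integration by parts gives
$\int_0^\infty e^{-s\tau}|G(-\tau)|\,d\tau\le G^*/s$, so that
$|Y_s|\le\min\{R,G^*/s\}$. Moreover
\begin{equation}
\int_0^\infty s^{\mu-1}\av{|G|^q\min\{R,G^*/s\}^m}ds
=\Big(\frac1\mu+\frac1k\Big)R^k\av{|G|^q(G^*)^\mu}\le CR^kU^p .
\label{up}
\end{equation}

It remains to convert these estimates into statements about correlation
functions. For even $m$ the quantity $\av{|G|^q|Y_s|^m}$ is the transform
(\ref{defI}), with $|G(0)|^{n-m}$ in place of $G(0)^{n-m}$. To cover odd $m$ as
well, we orient each delayed velocity along the net change of separation:
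\begin{equation}
F^+_{n,m}=\Big\langle|G(0)|^{n-m}\prod_{j=1}^m\sigma(\tau_j)\,G(-\tau_j)\Big\rangle,
\qquad \sigma(\tau)={\rm sgn}\,[\phi(0)-\phi(-\tau)] .
\label{defFplus}
\end{equation}
As the lags tend to zero, $F^+_{n,m}\to\av{|G|^n}$. Define $M^+_{n,m,k}$ and
$\tau^+_{n,m,k}$ by (\ref{defM}). The product $\sigma(\tau)G(-\tau)$ is the
$\tau$-derivative of $|\phi(0)-\phi(-\tau)|$. The transform of $F^+_{n,m}$ is
therefore $I^+(s)=\av{|G|^q(Y_s^+)^m}$, where
\begin{equation}
Y_s^+=s\int_0^\infty e^{-s\tau}|\phi(0)-\phi(-\tau)|\,d\tau,\qquad
|Y_s|\le Y_s^+\le\min\{R,G^*/s\}.
\label{Yplus}
\end{equation}
For $k=m$ the limit $s\to0$ exists because $\Pi$ does. It lies between the
bound (\ref{low0}) and $R^m\av{|G|^p}$. For $k<m$ we insert
$T^{-\mu}=\Gamma(\mu)^{-1}\int_0^\infty s^{\mu-1}e^{-sT}ds$ and obtain, for
$s_0>0$,
\begin{equation}
\int e^{-s_0T}\,T^{-\mu}F^+_{n,m}\,d^m\tau
=\frac1{\Gamma(\mu)}\int_0^\infty s^{\mu-1}I^+(s+s_0)\,ds .
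\label{mellin}
\end{equation}
The integrand of (\ref{up}) dominates the right side uniformly in $s_0$, so we
may let $s_0\to0$. The limit is bounded below by (\ref{low1}) and above by
(\ref{up}). For even $m$ the same steps apply with $Y_s$ in place of $Y_s^+$.
Fixing $\kappa$, we arrive at the main result.

\medskip\noindent
(II) \emph{Let $m\ge1$ be an integer, let $n>m$ and $0<k\le m$ be real, and
suppose that {\rm(H$_p$)} holds at the single order $p=n-k\ge2$. There are
positive constants $c_1$, $c_2$ and ${\rm Re}_*$, depending only on
$n,m,k,\alpha,A,a$, such that $M^+_{n,m,k}$ exists and}
\begin{equation}
c_1R^{\,k+\zeta_{n-k}}\le M^+_{n,m,k}\le c_2R^{\,k+\zeta_{n-k}}
\qquad\text{\emph{whenever}}\quad R^{1+\alpha}\ge{\rm Re}_*\,\nu .
\label{main}
\end{equation}
\emph{For even $m$ the factors $\sigma$ may be omitted. In particular, for even
$n$ and $m$ the bounds hold for $M_{n,m,k}$ itself. If {\rm(H$_n$)} also holds,
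the corresponding time lies between two constant multiples of $R^{z_{n,k}}$,
with $z_{n,k}$ given by {\rm(\ref{bridge})}.}
\medskip

The condition $n-k\ge2$ extends the range stated by LPP to real orders. It is
the condition under which the quadratic terms of (\ref{D}) can be estimated in
a norm. If $\zeta_p$ is strictly concave and (H$_p$) holds for
$n-m\le p\le n$, then $z_{n,k}$ is strictly decreasing in $k$. A single
correlation function, even the two-time function $F^+_{n,1}$, then has a
continuum of distinct dynamical exponents. It cannot have the form
$R^{\zeta_n}\Phi(\tau/R^z)$, for this would make all $z_{n,k}$ equal to $z$.

At $k=m$ the signs $\sigma$ can be avoided for odd $m$ too, still without
ergodicity, by counting the pairs in narrow windows. Let $n$ and $m$ be
integers with $p=n-m\ge2$, and put $w=\kappa^3R$. Let $\chi$ be the piecewise
linear function that vanishes outside $[0,1]$ and has its only peak at
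$\chi(\frac13)=1$. For a window at position $\rho$ define
\[
G_\rho=\chi'\Big(\frac{r-\rho}w\Big)\,\bm W\cdot\hat{\bm r}
=\frac d{dt}\Big[w\,\chi\Big(\frac{r-\rho}w\Big)\Big],
\]
and average the correlation function over the position of the window:
\begin{equation}
F^\chi_{n,m}=\frac1w\int d\rho\,
\av{\one_R(0)\,G_\rho(0)^{n-m}\,G_\rho(-\tau_1)\cdots G_\rho(-\tau_m)} .
\end{equation}
We shall need the numbers
\[
K_{j,l}=\int_0^1(\chi')^j\chi^l\,dx
=\frac{3^{j-1}+(-1)^j(3/2)^{j-1}}{l+1},
\]
which are positive for $j\ge2$. At zero lags $F^\chi_{n,m}=K_{n,0}\av{G^n}$.
The derivation of (\ref{sum}) gives
\[
M^\chi_{n,m,m}=w^{m-1}\int d\rho\,\av{G^p(\chi')^p(\chi-\bar\chi_\rho)^m},
\]
where $\bar\chi_\rho$ is the time average of $\chi((r-\rho)/w)$. Where
$\chi'\ne0$ the window is contained in $[r-w,r+w]$, so that
$0\le\bar\chi_\rho\le\Pi_w(r)\equiv\Pi([r-w,r+w])$. Also
$|(\chi-\bar\chi_\rho)^m-\chi^m|\le m\bar\chi_\rho$. Therefore
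\[
\big|M^\chi_{n,m,m}-w^mK_{p,m}\av{G^p}\big|\le Cw^m\av{|G|^p\,\Pi_w(r)} .
\]
Since $\Pi$ is a probability distribution, $\int\Pi_w(x)\,dx=2w$. The set
$N=\{x:\Pi_w(x)>\kappa\}$ thus has length at most $2w/\kappa=2b$, and it does
not depend on time. On the shell $\phi=r$, so case (b) of (\ref{anti}) yields
\[
\av{|G|^p\,\Pi_w(r)}\le\kappa\av{|G|^p}+\av{\one_N(\phi)|G|^p}\le C\delta U^p .
\]
In words, the pairs that carry the structure function cannot be trapped in a
narrow window. We have proved the third result.

\medskip\noindent
(III) \emph{For all integers $1\le m\le n-2$, under {\rm(H$_{n-m}$)} and
{\rm(\ref{par})},}
\begin{equation}
M^\chi_{n,m,m}=(\kappa^3R)^m\Big[K_{n-m,m}\av{G^{n-m}}
+O\big(\delta R^{\zeta_{n-m}}\big)\Big],
\label{narrow}
\end{equation}
\emph{uniformly in $R$ and $\nu$, where $\delta\to0$ as $\kappa\to0$. Suppose
that $|\av{G^j}|$ is comparable to $R^{\zeta_j}$ for $j=n-m$ and $j=n$. Then
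for every small fixed $\kappa$ the integral time has modulus comparable to
$R^{z_{n,m}}$.}
\medskip

For odd $j$ the last assumption says that the skewness of order $j$ does not
vanish with $R$. For even $j$ it is part of (H$_j$).

These results give a precise form to the rule that LPP called weak dynamical
similarity, which trades each time integral for $R$ divided by a velocity
difference. For pairs the rule reads $\int G\,d\tau=\phi-\bar\phi$. It holds
trajectory by trajectory, and so inside any average, also when the factors
belong to different pairs or scales. The role of the Navier-Stokes equations is
to guarantee that $|\phi-\bar\phi|$ is of order $R$ on the events that dominate
the structure functions. We have not treated moments with $k>m$, or functions
with several factors at one nonzero lag. For these we make no claim.

We close with the dependence on the representation. The BL signal is
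\[
G^{\rm BL}(t)=\one_R\,\hat{\bm r}\cdot
[\bm u(\bm X(t)+\bm r,t)-\bm u(\bm X(t),t)],
\]
with $\bm r$ held fixed. It is stationary under $\av{\cdot}$ and has the same
equal-time statistics as $G$. Define $\bm W$ and $\bm W_\ell$ with $\bm X+\bm r$
in place of $\bm X'$, and take $H=\one_R\,\hat{\bm r}\cdot\bm W_\ell$. Then
\[
\dot H=\one_R\,\hat{\bm r}\cdot\big[\bm D_\ell(\bm X+\bm r)-\bm D_\ell(\bm X)
-(\bm W\cdot\nabla)\bm u_\ell(\bm X+\bm r)\big],
\]
and (\ref{HQ}) follows again from (\ref{moll}) and (\ref{Dbound}). The proofs
of (\ref{low0}) and (\ref{low1}) used $\dot Y_s=G-sY_s$ but never $|Y_s|\le R$.
They therefore carry over, and Fatou's lemma in (\ref{mellin}) gives the lower
bound in (\ref{main}) for even $m$.

The upper bound does not carry over. Take $\nu=0$ and $\bm f=0$, and consider
the smooth steady Euler flows
\begin{equation}
\bm u=2^{-(h_1+\dots+h_j)}\sin(2^jx_2)\,\bm e_1 .
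\label{shear}
\end{equation}
Here $j\ge0$ is drawn with probability proportional to $2^{-j/5}$, and the
$h_i$ are independent of $j$ and of each other, and uniform on $[0.1,0.3]$.
Averaging gives
\[
\E|\Delta_{\bm y}\bm u|^p
={\rm const}\sum_{j\ge0}2^{-j\zeta_p}|\sin(2^{j-1}y_2)|^p,\qquad
\zeta_p=\tfrac15-\log_2\E\,2^{-ph_1}.
\]
This $\zeta_p$ is strictly concave, with $0<\zeta_p<p/2$ for $p\ge2$. The sum
is at most a constant times $|\bm y|^{\zeta_p}$. The term with
$\frac12<2^jR\le1$ alone makes $\av{|G|^p}$ at least a constant times
$R^{\zeta_p}$. Thus (H$_p$) holds for all $p\ge2$ and $R\le1$, and (II)
applies. But the reference particle moves along $\bm e_1$, so $G^{\rm BL}$ is
constant in time. This completes the last result.

\medskip\noindent
(IV) \emph{Under the hypotheses of {\rm(II)} and for even $m$, the temporal
moments of
$\av{|G^{\rm BL}(0)|^{n-m}\prod_jG^{\rm BL}(-\tau_j)}$, defined with a lower
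limit in {\rm(\ref{defM})} and possibly infinite, are at least
$c_1R^{k+\zeta_{n-k}}$. There is a multiscaling ensemble of Euler flows,
satisfying {\rm(H$_p$)} for all $p\ge2$, in which the pair times obey
{\rm(\ref{bridge})} while the BL moments and cumulants do not decay at all.}
\medskip

The same example shows that the lower bound in (II) needs the dynamics.
Multiply (\ref{shear}) by $\cos(\Omega t+\vartheta)$ with a uniform random
phase $\vartheta$. The field remains stationary and incompressible, with the
same exponents $\zeta_p$. However, no separation ever changes by more than
$4/\Omega$, so that $M^+_{n,m,m}\le(4/\Omega)^m\av{|G|^{n-m}}$. This field
solves (\ref{NS}) only with a force of order $\Omega$, which (\ref{hyp})
excludes as $\Omega\to\infty$.

The equations of motion and equal-time scaling thus fix the dynamical
exponents of particle pairs, but only bound those of the BL velocity. The flows
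(\ref{shear}) are not ergodic and carry no energy flux, so real turbulence may
still have the same exponents in both representations. That question remains
open, and a positive answer needs an input beyond (\ref{NS}) and (\ref{hyp}).

\begin{thebibliography}{99}

\bibitem{Frisch} U. Frisch, \emph{Turbulence: The Legacy of A.~N. Kolmogorov}
(Cambridge University Press, Cambridge, 1995).

\bibitem{LPP} V.~S. L'vov, E. Podivilov and I. Procaccia, ``Hydrodynamic
turbulence has infinitely many anomalous dynamical exponents'', arXiv preprint
(July 1996); ``Temporal multiscaling in hydrodynamic turbulence'',
Phys. Rev. E {\bf 55}, 7030 (1997).

\bibitem{BL} V.~I. Belinicher and V.~S. L'vov, Sov. Phys. JETP {\bf 66}, 303
(1987).

\bibitem{BBCT} L. Biferale, G. Boffetta, A. Celani and F. Toschi, Physica D
{\bf 127}, 187 (1999).

\bibitem{MP} D. Mitra and R. Pandit, Phys. Rev. Lett. {\bf 93}, 024501 (2004).

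\bibitem{Mai} A.~A. Mailybaev, ``Multi-time scale-invariance of turbulence in a
shell model'', arXiv:2501.06321.

\bibitem{BCT} L. Biferale, E. Calzavarini and F. Toschi, Phys. Fluids {\bf 23},
085107 (2011).

\bibitem{BCCV} G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani,
Phys. Rev. E {\bf 60}, 6734 (1999).

\bibitem{Isett} P. Isett, ``Regularity in time along the coarse scale flow for
the incompressible Euler equations'', arXiv:1307.0565.

\bibitem{Chang} M.-Y. Chang, ``A H\"older estimate for the trajectories of the
Navier-Stokes equations'', arXiv:2605.22006.

\bibitem{Drivas} T.~D. Drivas, ``Mathematical theorems on turbulence'',
arXiv:2601.09619.

\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki and M. Vergassola,
Rev. Mod. Phys. {\bf 73}, 913 (2001).

\bibitem{Krengel} U. Krengel, \emph{Ergodic Theorems} (de Gruyter, Berlin,
1985).

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith,
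``Almost-sure exponential mixing of passive scalars by the stochastic
Navier-Stokes equations'', arXiv:1905.03869, Theorem 2.2.

\bibitem{CET} P. Constantin, W. E and E.~S. Titi, Commun. Math. Phys.
{\bf 165}, 207 (1994).

\bibitem{CDF} M. Colombo, L. De Rosa and L. Forcella, Nonlinearity {\bf 33},
4818 (2020).

\bibitem{BH} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on
Wiener Space} (de Gruyter, Berlin, 1991).

\end{thebibliography}
\end{document}
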